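\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\st}{st}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{problem}[lemma]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Linear progress for tame Markov chains, and when it fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that tame Markov chains on a group acting non-elementarily on a hyperbolic space make linear progress as soon as the group contains what we call a narrow loxodromic element. This replaces the two hypotheses of Goldsborough and Sisto by a single strictly weaker one, and it extends their Central Limit Theorem to further quasi-isometry classes of groups. We also construct tame Markov chains on acylindrically hyperbolic groups that make no progress at all, which answers a question of theirs in the negative. Together, the two results determine exactly which mapping class groups and which irreducible right-angled Artin groups have linear progress for all tame Markov chains.
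\end{abstract}

\maketitle

\section{Introduction}

The image of a random walk under a bijective quasi-isometry is a Markov chain, but usually not a random walk. Goldsborough and Sisto \cite{GS} singled out a class of Markov chains, the \emph{tame} ones, which contains the images of simple random walks on non-amenable groups. They proved that tame chains on $G$ make linear progress in a hyperbolic space acted on by $G$ in two situations. In the first, $G$ contains a super-divergent element. In the second, $G$ acts on a tree with a loxodromic WPD element and with edge stabilisers of subexponential growth. They deduced a central limit theorem for all groups quasi-isometric to such a $G$, and asked whether linear progress holds for all non-elementary acylindrical actions, or at least for those of hierarchically hyperbolic groups.

In this paper we prove their theorems under one weaker hypothesis, and we show that their question has a negative answer. The hypothesis is the existence of a \emph{narrow} element (Definition \ref{defn:narrow}). Informally, a loxodromic element is narrow if, after placing subexponentially many obstacles in the Cayley graph, paths can only move along its axis at sublogarithmic speed. The following groups have narrow WPD elements:

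\begin{itemize}
\item all groups satisfying either of the two assumptions of \cite{GS};
\item groups acting on a tree with a loxodromic WPD element whose axis contains \emph{one} edge with stabiliser of subexponential growth in the ambient word metric;
\item graph products of infinite groups of subexponential growth, such as right-angled Artin groups, whose defining graph has at least two vertices and is neither a join nor CFS (see below);
\item the mapping class groups of the surfaces of complexity $1$, $2$ or $3$, and of the once-punctured surface of genus two.
\end{itemize}

All ambient groups and vertex groups of graph products in this paper are finitely generated. The consequence for random walks is the following.

\begin{theorem}\label{thm:clt}
Let $G$ act non-elementarily on a hyperbolic space with a narrow WPD element. Let $H$ be a group quasi-isometric to $G$, with a word metric $d_H$. Let $(Z_n)$ be a random walk on $H$ driven by a measure whose support is finite and generates $H$ as a semigroup. Then there are $\ell,\sigma>0$ such that, in distribution,
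$$\frac{d_H(1,Z_n)-\ell n}{\sigma\sqrt n}\to \mathcal N(0,1).$$
\end{theorem}

\subsection*{Literature on tame Markov chains}
For random walks, linear progress is due to Maher and Tiozzo \cite{MT}, and the central limit theorem on acylindrically hyperbolic groups to Mathieu and Sisto \cite{MS}. For behaviour of tame chains that does not occur for random walks, see \cite{GZ}.

We know of two extensions of \cite{GS}. Goldsborough, Hagen, Petyt and Sisto \cite{GHPS} treat actions for which quasi-isometries of the group descend to the hyperbolic space and Morse geodesics are detected by it, and they verify this for well-behaved hierarchically hyperbolic groups. They obtain the central limit theorem for the corresponding quasi-isometry classes, and linear progress for those tame chains that are \emph{quasi-homogeneous}. Chawla, Choi, He and Rafi \cite{CCHR} prove the central limit theorem for groups of exponential growth containing a superlinear-divergent geodesic. They need no action on a hyperbolic space, so Theorem \ref{thm:clt} does not subsume their result.

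For mapping class groups and right-angled Artin groups, Theorem \ref{thm:clt} is thus already in \cite{GHPS}. An example where it is new, to our knowledge, is the graph product of five integral Heisenberg groups over a pentagon. The pentagon has no separating clique to split over. The group has at most quadratic divergence by \cite{BD}, which rules out superlinear-divergent geodesics as in \cite[Lemma 3.6]{GS}. Its Dehn function is at least cubic, so it is not quasi-isometric to a hierarchically hyperbolic group.

\subsection*{Linear progress}
Our main theorem needs neither a WPD element nor quasi-homogeneity.

\begin{theorem}\label{thm:progress}
Let $G$ act non-elementarily on a hyperbolic space $X$ with a narrow element, and let $x_0\in X$. For every tame Markov chain $(w^o_n)$ on $G$ there is $C>0$ such that, for all $o\in G$ and all $n$,
$$\PP\big[d_X(ox_0,w^o_nx_0)\geq n/C\big]\geq 1-Ce^{-n/C}.$$
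\end{theorem}

This contains \cite[Theorem 1.2]{GS}, by Lemmas \ref{lem:tree} and \ref{lem:superdiv}. It is strictly stronger. For instance, it applies to the mapping class group of the closed surface of genus two, which has no super-divergent element \cite[Section 3.2]{GS} and has a fixed point whenever it acts on a tree \cite{CV}.

On the other hand, acylindricity alone does not suffice. The \emph{commutation graph} of a family of subgroups has an edge between two members when they commute elementwise.

\begin{theorem}\label{thm:failure}
Suppose that $G$ is generated by finitely generated non-amenable subgroups $Q_0,\dots,Q_r$, with $r\geq1$, whose commutation graph is connected. Then there is a tame Markov chain on $G$ with the following property. For every acylindrical action of $G$ on a hyperbolic space $X$,
$$\lim_{R\to\infty}\ \sup_n\ \PP\big[d_X(x_0,w^1_nx_0)>R\big]=0 .$$
\end{theorem}

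This applies to $\Aut(F_n)$ and $\Out(F_n)$ for $n\geq5$, and to most mapping class groups. Hence both parts of \cite[Question 1.3]{GS} have a negative answer, and quasi-homogeneity cannot be removed from \cite{GHPS}.

In two basic families, Theorems \ref{thm:progress} and \ref{thm:failure} leave no case undecided. A \emph{non-edge} of a graph $\Gamma$ is a pair of distinct non-adjacent vertices. Let $\square(\Gamma)$ be the graph whose vertices are the non-edges, two being adjacent if they are the diagonals of an induced square. A graph $\Gamma$ which is not a join is \emph{CFS} \cite{DT,Lev} if $\square(\Gamma)$ has a component, with more than one vertex, whose non-edges cover $V(\Gamma)$. We write $S_{\mathsf g,\mathsf p}$ for the orientable surface of genus $\mathsf g$ with $\mathsf p$ punctures, and $\xi=3\mathsf g-3+\mathsf p$ for its complexity.

\begin{theorem}\label{thm:classification}
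\leavevmode
\begin{enumerate}
\item Let $\Gamma$ be a finite graph with at least two vertices which is not a join. Let $G$ be a graph product over $\Gamma$ of groups of subexponential growth, each with at least three elements. Then all tame Markov chains on $G$ make linear progress in the contact graph if and only if $\Gamma$ is not CFS.
\item Let $\xi(S)\geq1$. Then all tame Markov chains on $\MCG(S)$ make linear progress in the curve graph if and only if $\xi(S)\leq 3$ or $S=S_{2,1}$.
\end{enumerate}
In the positive cases there is a narrow WPD element, and in the negative cases Theorem \ref{thm:failure} applies.
\end{theorem}

Both dividing lines have appeared before in the study of divergence, and this guided our proofs. Among non-joins, the CFS graphs are those whose right-angled \emph{Coxeter} group has quadratic divergence, by Dani--Thomas and Levcovitz \cite{DT,Lev}. The surfaces listed in (2) are those whose pants graph is not thick of order one, by Brock--Masur and Sultan \cite{BM,Sul}. The reason these spaces enter is that a tame chain cannot make use of directions of subexponential growth, such as vertex groups or Dehn twists.

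The chains of Theorem \ref{thm:failure} are not constructed as images of random walks, and we do not settle the following.

\begin{problem}
Does the conclusion of Theorem \ref{thm:clt} hold for every group quasi-isometric to an acylindrically hyperbolic group?
\end{problem}

\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes notation. In Section \ref{sec:narrow} we define narrow elements and show that both assumptions of \cite{GS} provide them. Section \ref{sec:geometric} constructs narrow elements in graph products and mapping class groups, using a covering lemma for walls.

Theorem \ref{thm:progress} is proved in Section \ref{sec:probabilistic}, and Theorem \ref{thm:clt} in Section \ref{sec:applications}. Neither proof relies on Section \ref{sec:geometric}. In Section \ref{sec:failure} we prove Theorem \ref{thm:failure} and complete the proof of Theorem \ref{thm:classification}.

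\section{Tame Markov chains}\label{sec:prelim}

\subsection{Geometric conventions}
The group $G$ carries a word metric $d_G$. We write $|x|=d_G(1,x)$, and $B(x,r)$ and $\NN_r(\cdot)$ denote closed balls and neighbourhoods in $G$. A \emph{path of length $n$} in $G$ is a sequence $p_0,\dots,p_n$ with $d_G(p_k,p_{k+1})\leq1$. Gromov products are denoted $(x|y)_z$.

Hyperbolic spaces are geodesic, and an action is \emph{non-elementary} if it has two loxodromics with disjoint fixed sets at infinity. When $G$ acts on $X$ with basepoint $x_0$, we write $x$ for $xx_0$ wherever a point of $X$ is expected. A loxodromic $g$ is \emph{WPD} if for each $\kappa$ there is $N$ such that only finitely many elements move both $x_0$ and $g^Nx_0$ by at most $\kappa$. All loxodromics of an acylindrical action are WPD.

Given a loxodromic $g$, we fix $\pi:X\to\mathbb Z$ such that $g^{\pi(z)}x_0$ is a closest point to $z$ in $\langle g\rangle x_0$, and $\pi(gz)=\pi(z)+1$. Note that $\pi(g^i)=i$. The standard properties of projections to quasi-geodesics give an integer $D\geq1$ such that, for all $z,z'\in X$:
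\begin{itemize}
\item[(P1)] $|\pi(z)-\pi(z')|\leq D\,d_X(z,z')+D$;
\item[(P2)] if $\pi(z)+D\leq i\leq\pi(z')-D$, then every geodesic $[z,z']$ passes within $D$ of $g^i$;
\item[(P3)] the values of $\pi$ on $[z,z']$ lie within $D$ of the interval spanned by $\pi(z)$ and $\pi(z')$.
\end{itemize}

\subsection{Tameness}
Given transition probabilities on $G$, we denote by $w^o_n$ the position at time $n$ of the chain started at $o$.

\begin{definition}[{\cite[Definition 2.5]{GS}}]\label{defn:tame}
A Markov chain on $G$ is \emph{tame} if the following hold.
\begin{enumerate}
\item There is an integer $K\geq 1$ such that $d_G(x,w^x_1)\leq K$ almost surely, for all $x$.
\item There are $A>0$ and $\rho<1$ such that $\PP[w^x_n=y]\leq A\rho^n$ for all $x,y,n$.
\item For each $s\in G$ there are $\epsilon_s,K_s>0$ such that every $x$ satisfies $\PP[w^x_k=xs]\geq\epsilon_s$ for some $k\leq K_s$.
\end{enumerate}
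\end{definition}

Applying (3) and the Markov property along a geodesic word, we find a constant $C_0$ such that
\begin{equation}\label{eq:reach}
\PP\big[\exists k\leq C_0|u| : w^x_k=xu\big]\geq e^{-C_0|u|}\qquad\text{for all }x,u\in G.
\end{equation}
A chain \emph{makes linear progress} in $X$ if it satisfies the conclusion of Theorem \ref{thm:progress}.

\section{Narrow elements}\label{sec:narrow}

In this section $G$ acts on a hyperbolic space $X$, and $g$ is loxodromic.

\begin{definition}\label{defn:narrow}
An \emph{$\epsilon$-obstacle} is a sequence $(F_k)_{k\geq0}$ of subsets of $G$ with $|F_k|\leq\epsilon e^{\epsilon k}$. A path \emph{avoids} it if $p_k\notin F_k$ for all $k$.

We call $g$ \emph{narrow} if, for some choice of $d_G$, $x_0$ and $\pi$, and for every $\epsilon>0$, there are arbitrarily large $n$ with the following property. For each $x\in G$ there is an $\epsilon$-obstacle such that every path $x=p_0,\dots,p_l$ with $l\leq n$ which avoids it satisfies
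$$|\pi(p_l)-\pi(x)|\leq\epsilon\log n.$$
\end{definition}

A subset $\Omega\subseteq G$ is \emph{subexponential} if $|\Omega\cap B(1,n)|\leq e^{o(n)}$.

\subsection{Actions on trees}
Here the obstacles are made of cosets of an edge stabiliser.

\begin{lemma}\label{lem:tree}
If $X$ is a simplicial tree and the axis of $g$ contains an edge $e$ with subexponential stabiliser, then $g$ is narrow.
\end{lemma}

\begin{proof}
Take $x_0$ to be a vertex of the axis. Let $\Theta$ be the set of $y\in G$ such that $e\subseteq[yx_0,y'x_0]$ for some $y'\in B(y,1)$. For such $y$ there are finitely many possibilities for $y^{-1}e$. So $\Theta$ is a finite union of cosets $\Stab(e)y_j$, and $\Theta x_0$ is bounded. If $cy_j$ and $c'y_j$ lie in a common ball of radius $k$, then $|c^{-1}c'|\leq2k+2|y_j|$. Hence $|\Theta\cap B(x,k)|\leq e^{o(k)}$ uniformly in $x$.

Given $\epsilon$ and $x$, set
$$F_k=B(x,k)\cap\big(g^{\pi(x)+M}\Theta\cup g^{\pi(x)-M}\Theta\big).$$
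There is $k_0$, independent of $x$ and $M$, such that $|F_k|\leq\epsilon e^{\epsilon k}$ for $k\geq k_0$. By (P1) we can choose a large $M$, independent of $x$, so that $F_k=\emptyset$ for $k<k_0$. A path from $x$ which avoids $(F_k)$ never steps across either of the edges $g^{\pi(x)\pm M}e$. Along such a path, $\pi$ stays within $M+O(1)$ of $\pi(x)$.
\end{proof}

\subsection{Escaping paths}
In our remaining examples, the obstacles force a path to leave $\langle g\rangle$ at linear speed in an auxiliary metric.

\begin{definition}
A left-invariant pseudometric $\hat d$ on $G$ is \emph{thin} if there are a constant $E\geq1$ and a subexponential set $\Omega\ni1$ such that:
\begin{itemize}
\item $d_X(x,y)\leq E\hat d(x,y)+E$ for all $x,y\in G$;
\item every $h\in G$ is a product $u_1\cdots u_b$ with $u_i\in\Omega$, $b\leq E\hat d(1,h)+E$ and $\sum|u_i|\leq E|h|+E$.
\end{itemize}
For $0<\eta\leq1$, a path is \emph{$\eta$-escaping} if $\hat d(p_k,\langle g\rangle)\geq\eta k-1/\eta$ for all $k$. We let $\phi_\eta(n)$ be the supremum of $|\pi(p_l)-\pi(p_0)|$ over all $\eta$-escaping paths of length $l\leq n$.
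\end{definition}

From now on we write $m=m(n)=\lceil(\log n)^2\rceil$.

\begin{lemma}\label{lem:escaping}
Let $\hat d$ be thin. Each of the following conditions implies that $g$ is narrow.
\begin{enumerate}
\item For every $\eta$ we have $\phi_\eta(n)=o(\log n)$.
\item For every $\eta$ and all large $n$, each $\eta$-escaping path of length $n$ satisfies $|\pi(p_n)-\pi(p_m)|\leq\sqrt{\log n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1) and fix $\epsilon>0$. It suffices to find $\eta$ such that, for every $x$, the sets
$$F_k=\{y\in B(x,k):\hat d(y,\langle g\rangle)<\eta k-1/\eta\}$$
form an $\epsilon$-obstacle, since paths from $x$ avoiding them are $\eta$-escaping.

For each $y\in F_k$ choose $i$ with $\hat d(y,g^i)\leq\eta k$. Then $d_X(x,g^i)=O(k+1)$, so at most $C(k+1)$ values of $i$ occur, where $C$ is independent of $x$ and $\eta$. If $y,y'$ have the same $i$, then $h=y^{-1}y'$ satisfies $|h|\leq2k$ and $\hat d(1,h)\leq2\eta k$.

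Let $\kappa=\epsilon/(8E)$ and $Z=\sum_{u\in\Omega}e^{-\kappa|u|}$, so that $1\leq Z<\infty$. The number of $b$-tuples in $\Omega$ of total length at most $l$ is at most $e^{\kappa l}Z^b$. Therefore
$$|F_k|\leq C(k+1)\,e^{\kappa(2Ek+E)}\,Z^{2E\eta k+E}.$$
Choose $\eta_0\leq 1$ with $2E\eta_0\log Z\leq\epsilon/4$. There is then $k_0$ such that $|F_k|\leq\epsilon e^{\epsilon k}$ whenever $k\geq k_0$ and $\eta\leq\eta_0$. If also $\eta\leq k_0^{-1/2}$, then $F_k=\emptyset$ for $k\leq k_0$, as needed.

Now assume (2). Initial segments of $\eta$-escaping paths are $\eta$-escaping, so
$$\phi_\eta(n)\leq\phi_\eta(m(n))+\sqrt{\log n}+O(1).$$
Apply this twice, and then use the bound $\phi_\eta(k)=O(k+1)$ given by (P1). We get $\phi_\eta(n)=O\big(\sqrt{\log n}+(\log\log n)^2\big)$, so (1) holds.
\end{proof}

In our notation, $g$ is \emph{super-divergent} \cite[Definition 3.3]{GS} if there are $\theta$ and a superlinear function $f$ with the following property: a path outside $\NN_d(\langle g\rangle)$ whose endpoints have values of $\pi$ more than $\theta$ apart has length greater than $f(d)$. The next proof is essentially that of \cite[Lemma 5.3]{GS}.

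\begin{lemma}\label{lem:superdiv}
Super-divergent elements are narrow.
\end{lemma}

\begin{proof}
The metric $\hat d=d_G$ is thin, with $\Omega=B(1,1)$. Fix $\eta$ and an integer $M\geq2$. For large $k$ we have $\eta k-1/\eta>\eta k/2$ and $f(\eta k/2)\geq Mk$. For such $k$, an $\eta$-escaping path satisfies $|\pi(p_{k'})-\pi(p_k)|\leq\theta$ whenever $k\leq k'\leq Mk$. Hence $\limsup\phi_\eta(n)/\log n\leq\theta/\log M$. As $M$ is arbitrary, Lemma \ref{lem:escaping}(1) applies.
\end{proof}

Under either assumption of \cite{GS} there is a loxodromic WPD element, and we have just seen that it can be taken narrow. The action is then non-elementary unless $G$ is virtually cyclic, in which case $G$ carries no tame chain. So Theorem \ref{thm:progress} does contain \cite[Theorem 1.2]{GS}.

\section{Geometric arguments}\label{sec:geometric}

We now verify Lemma \ref{lem:escaping}(2) for graph products and mapping class groups. In both cases we show that an escaping path travels through a short chain of product regions, each with two ``large'' factors. We then show that no such chain gets far along the axis.

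\subsection{Covering a path by walls}
A \emph{wall} $U$ consists of sets $U^+\subseteq U^-\subseteq G\setminus\{1\}$. Two walls $U,V$ \emph{cross} if $U^+\cap V^+$, $U^+\setminus V^-$ and $V^+\setminus U^-$ are all non-empty. A \emph{wall system} is a family of walls with a relation $\prec$, not necessarily transitive, such that
$$U\prec V\ \Longrightarrow\ \NN_1(V^-)\subseteq U^+ .$$
A wall $V$ has \emph{depth at least $r$} if there is a chain $V_1\prec\dots\prec V_j=V$ with $j\geq r$. Along such a chain we have $\NN_{j-i}(V^-)\subseteq V_i^+$ for $i<j$. In particular, $V^-$ is disjoint from $B(1,j-1)$.

\begin{lemma}\label{lem:cover}
For each $0<c\leq1$ there are $C$ and $n_0$ such that the following holds for $n\geq n_0$ and every wall system. Let $p_m,\dots,p_n$ be a path such that each $p_k$ lies in $V^+$ for some wall $V$ of depth at least $ck$. Then there are $N\leq C\log n$ and walls $U'_a\prec U_a$, for $1\leq a\leq N$, all of depth at least $cm/4$, such that:
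\begin{enumerate}
\item each $p_k$ lies in some $U_a^+$;
\item the graph on $\{1,\dots,N\}$ in which $a\neq b$ are adjacent when $U_a^+\cap U_b^+\neq\emptyset$ is connected;
\item if $a$ and $b$ are adjacent, then each of $U_a,U'_a$ crosses each of $U_b,U'_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $U$ \emph{covers} the step $(p_k,p_{k+1})$ if $U^+$ contains both points. For an integer $1\leq j\leq cm/2$, let $N_j$ be the least number of walls of depth at least $j$ needed to cover all steps.

Given $k$, take a chain $V_1\prec\dots\prec V_r$ with $r\geq ck$ and $p_k\in V_r^+$. Then $V_j^+\supseteq B(p_k,r-j)$ and $r-j\geq ck/2$. So $V_j$ covers all steps between the times $k$ and $k+\lceil ck/2\rceil$. It follows that
$$N_j\leq1+\frac{\log n}{\log(1+c/2)}\leq C\log n.$$
The sequence $N_j$ is non-decreasing, and $m/\log n\to\infty$. Hence for large $n$ there is $j$ with $cm/4\leq j\leq cm/2-2$ and $N_j=N_{j+2}$. Call this number $N$.

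Let $U_1,\dots,U_N$ be walls of depth at least $j+2$ covering all steps. Then (1) holds. By minimality each $U_a$ covers some step, and walls covering consecutive steps share a point, so (2) holds. Choose $U''_a\prec U'_a\prec U_a$ with $U''_a$ of depth at least $j$.

Suppose that $U_a^+\subseteq(U''_b)^+$ for some $a\neq b$. Then the $N-1$ walls $U''_i$ with $i\neq a$ cover all steps, contradicting $N_j=N$. So $U_a^+$ has a point outside $(U''_b)^+\supseteq(U'_b)^-\supseteq U_b^-$. Since $U_a^+\subseteq(U'_a)^+$, and the roles of $a$ and $b$ can be exchanged, (3) follows.
\end{proof}

\subsection{Graph products}\label{subsec:gp}
Let $\Gamma$ and $G$ be as in Theorem \ref{thm:classification}(1), with vertex groups $G_v$. We generate $G$ by a union of finite generating sets of the $G_v$, and we write $G_{\st(v)}$ for the subgroup generated by the vertex groups in the star of $v$. Set
$$\hat G=\Cay\Big(G,\bigcup_vG_v\Big),\qquad X=\Cay\Big(G,\bigcup_vG_{\st(v)}\Big),\qquad x_0=1,$$
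and let $\hat d$ be the metric of $\hat G$. A reduced word for $h$ has $\hat d(1,h)$ syllables, whose lengths add up to $|h|$. The $G_v$ are retracts of $G$, hence undistorted. So $\hat d$ is thin, with $\Omega=\bigcup G_v$.

The graph $\hat G$ is quasi-median, and we use the following facts from \cite[Sections 2.2 and 8.1]{Gen}.
\begin{itemize}
\item The edges of $\hat G$ are partitioned into \emph{hyperplanes}. Removing the edges of one hyperplane cuts $\hat G$ into \emph{sectors}. Reduced words spell geodesics, and a geodesic crosses exactly the hyperplanes separating its endpoints, once each.
\item All edges of a hyperplane come from one $G_v$, and $v$ is its \emph{label}. Their endpoints form a coset of $G_{\st(v)}$, its \emph{carrier}.
\item Let $J\neq J'$ have equal or non-adjacent labels. Then the carrier of $J'$ lies in one sector $P$ of $J$, and that of $J$ lies in one sector $P'$ of $J'$. Every sector of $J'$ other than $P'$ lies in $P$, and symmetrically.
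\end{itemize}
These have three immediate consequences.
\begin{itemize}
\item[(G1)] A hyperplane separating two points of a coset of $G_{\st(v)}$ has an edge in that coset, so its label lies in $\st(v)$.
\item[(G2)] Suppose that a geodesic ending at $y$ crosses $J$ and later $J'$, and that their labels form a non-edge. Then the sector of $J'$ containing $y$ lies in the sector of $J$ containing $y$.
\item[(G3)] If two sectors intersect, are not nested, and do not cover $G$, then their labels are adjacent.
\end{itemize}

Since the carriers are the cosets of the $G_{\st(v)}$, the graph $X$ is equivariantly quasi-isometric to the contact graph of $\hat G$. By \cite[Corollary C]{Val} it is a quasi-tree, and the action of $G$ is acylindrical and non-elementary.

As $\Gamma$ is not a join, its complement graph has a closed walk $v_1,\dots,v_q,v_1$ through all vertices. Choose $1\neq s_i\in G_{v_i}$, and set $c_i=s_1\cdots s_i$ and $g=c_q$. Words of this kind are used for Coxeter groups in \cite{DT,Lev}. The word $\cdots ggg\cdots$ is reduced, so it spells a geodesic line through $\langle g\rangle$. Let $(J_i)_{i\in\mathbb Z}$ be the hyperplanes it crosses, in order, with $J_1,\dots,J_q$ lying between $1$ and $g$.

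\begin{lemma}\label{lem:gp_axis}
The element $g$ is loxodromic on $X$. Moreover, for $\theta=2q+5$, if $\pi(x)\leq-\theta$ and $\pi(y)\geq\theta$, then each of $J_1,\dots,J_q$ separates $x$ from $y$.
\end{lemma}

\begin{proof}
By (G2), the sectors of the $J_i$ containing the positive end of the line are nested. So those containing exactly one endpoint of a given edge of $X$ have consecutive indices. There are fewer than $q$ of them by (G1), because no star is all of $\Gamma$. Hence $d_X(1,g^k)\geq|k|$.

Let $1\leq i\leq q$. As $J_i$ separates $g^{\pi(x)}$ from $g^{\pi(y)}$, it suffices to show that it separates neither $x$ from $g^{\pi(x)}$ nor $y$ from $g^{\pi(y)}$. Suppose that it separates $x$ from $g^{\pi(x)}$. By (G1), a geodesic of $X$ joining these points has a vertex $z$ within distance $1$ of the carrier $c_iG_{\st(v_i)}$, so $d_X(z,1)\leq q+2$. Now $g^{\pi(x)}$ is also a closest point of $\langle g\rangle$ to $z$. Therefore $|\pi(x)|\leq d_X(1,g^{\pi(x)})\leq2q+4$, a contradiction. The same argument applies to $y$.
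\end{proof}

\begin{proposition}\label{prop:gp}
If $\Gamma$ is not CFS, then $g$ is narrow.
\end{proposition}

\begin{proof}
Our walls are the sectors $U$ not containing $1$, with $U^+=U^-=U$. We declare $U\prec V$ if $V\subseteq U$ and the two labels form a non-edge. This is a wall system, because an edge lies in only one hyperplane.

A reduced word for $z\neq1$ has at least $\hat d(1,z)/|V(\Gamma)|$ syllables in a single $G_v$. Between two consecutive ones there is a syllable whose label forms a non-edge with $v$. By (G2), $z$ lies in a wall of depth at least $\hat d(1,z)/|V(\Gamma)|$.

Fix $\eta$, let $n$ be large, and let $p$ be an $\eta$-escaping path of length $n$. By Lemma \ref{lem:escaping}(2) it suffices to show that $|\pi(p_n)-\pi(p_m)|<2\theta$, so suppose otherwise. After translating by a power of $g$, Lemma \ref{lem:gp_axis} shows that $J_1,\dots,J_q$ separate $p_m$ from $p_n$. Apply Lemma \ref{lem:cover} with $c=\eta/(2|V(\Gamma)|)$. The labels of $U'_a$ and $U_a$ form a non-edge $e_a$. By (G3) and items (2) and (3) of that lemma, all the $e_a$ lie in one component $\Delta$ of $\square(\Gamma)$.

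\begin{claim}
Every vertex of $\Gamma$ is adjacent to both ends of some non-edge in $\Delta$.
\end{claim}

\begin{proof}[Proof of Claim]
The vertex is $v_i$ for some $1\leq i\leq q$. Some $p_k$ with $k\geq m$ lies in the carrier $c_iG_{\st(v_i)}$ of $J_i$, and $p_k\in U_a\subseteq U'_a$ for some $a$. As $U'_a$ has depth at least $cm/4$ and $n$ is large, $c_i\notin U'_a$. So $e_a\subseteq\st(v_i)$ by (G1), and $v_i\notin e_a$ because $e_a$ is a non-edge.
\end{proof}

Let $\Gamma_0$ be the union of the non-edges in $\Delta$, and suppose that $v\notin\Gamma_0$. If $v$ is adjacent to both ends of $e\in\Delta$, then it is adjacent to each end $u$ of each neighbour of $e$ in $\Delta$. Indeed, otherwise $\{v,u\}$ would be a non-edge adjacent to $e$, putting $v$ in $\Gamma_0$. By the claim and connectedness of $\Delta$, the vertex $v$ is adjacent to all of $\Gamma_0$.

Since $\Gamma$ is not a join, we conclude that $\Gamma_0=V(\Gamma)$. The claim now shows that $\Delta$ is not a single non-edge. So $\Gamma$ is CFS, a contradiction.
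\end{proof}

\subsection{Mapping class groups}\label{subsec:mcg}
Let $G=\MCG(S)$ with $\xi(S)\geq1$, and let $X=\CC(S)$ be the curve graph. It is hyperbolic, the action is non-elementary and acylindrical, and pseudo-Anosovs are loxodromic \cite{MM1,Bow08}. (When $\xi(S)=1$ we use the Farey graph.)

A \emph{domain} is an isotopy class of connected essential subsurfaces of complexity at least $1$. Thus $S$ is a domain, while annuli and pairs of pants are not. Two domains \emph{overlap} if they are neither disjoint nor nested. Fix a complete clean marking $\mathsf m$, and let $x_0$ be one of its base curves. For $x\in G$ and a domain $Y$, choose a point $x_Y$ in the projection of $x\mathsf m$ to $\CC(Y)$, with $x_S=xx_0$. Write $d_Y(x,y)$ for the distance from $x_Y$ to $y_Y$. Projections of boundaries of domains are likewise replaced by chosen points. Let $\hat d(x,y)$ be the distance in the pants graph between the bases of $x\mathsf m$ and $y\mathsf m$.

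There is a constant $E\geq1$ for which the following hold.
\begin{itemize}
\item[(M1)] Gromov products in each $\CC(Y)$ satisfy $(a|c)_o\geq\min\{(a|b)_o,(b|c)_o\}-E$. Moreover, $d_Y\leq E\,d_G$ \cite{MM1,MM2}.
\item[(M2)] If $Y$ and $W$ overlap, then $\min\{d_Y(x,\partial W),d_W(x,\partial Y)\}\leq E$ for all $x$ \cite{Beh}.
\item[(M3)] If $Y\subsetneq W$ and $d_Y(x,y)>E$, then every geodesic $[x_W,y_W]$ passes within $E$ of $\partial Y$ \cite[Theorem 3.1]{MM2}.
\item[(M4)] For each large enough threshold, $\hat d(x,y)$ is bounded by an affine function of the sum of those $d_Y(x,y)$ that reach the threshold \cite[Theorem 6.12 and Section 8]{MM2}.
\item[(M5)] The domains can be coloured with finitely many colours so that distinct domains of the same colour overlap \cite[Proposition 5.8]{BBF}.
\item[(M6)] The markings $x\mathsf m$ and $y\mathsf m$ are joined by a sequence of at most $E\,d_G(x,y)+E$ markings, with consecutive ones at most $E$ apart in the marking graph, along which the base changes at most $E\hat d(x,y)+E$ times. Such a sequence is given by a resolution of a hierarchy \cite[Sections 5, 6 and 8]{MM2}.
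\end{itemize}

There are finitely many orbits of markings, and two markings with the same base differ by a multitwist about that base, up to bounded error. Cut the sequence in (M6) at the changes of base. This shows that $\hat d$ is thin, with $\Omega$ a finite union of right translates of groups of multitwists. These groups are abelian, and undistorted by \cite[Theorem 6.12]{MM2}, so $\Omega$ is indeed subexponential.

Fix a pseudo-Anosov $g$. If $S=S_{2,1}$, we take $g$ to be a lift of a pseudo-Anosov of $S_{2,0}$. Such a lift is loxodromic on $X$, since filling in the puncture gives an equivariant $1$-Lipschitz map $X\to\CC(S_{2,0})$. Fix $L\geq10(D+E)$ such that (M4) holds with threshold $3L$.

For a domain $Y$, an element $z\in G$ and $s\geq L$, consider the $1$-Lipschitz function $f=(\,\cdot\,|z_Y)_{1_Y}$ on $\CC(Y)$. It defines a wall with \emph{support} $Y$ by
$$U^-=\{y\in G:f(y_Y)>s\},\qquad U^+=\{y\in G:f(y_Y)\geq s+L\}.$$
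We declare $U\prec V$ whenever $\NN_1(V^-)\subseteq U^+$.

\begin{lemma}\label{lem:mcg_depth}
There is $c_0>0$ such that every $z$ with $\hat d(1,z)$ large enough lies in $V^+$ for a wall $V$ of depth at least $c_0\hat d(1,z)$.
\end{lemma}

\begin{proof}
By (M4) and (M5) there is a finite family of pairwise overlapping domains $Y$, each with $d_Y(1,z)\geq3L$, such that $\sum d_Y(1,z)$ is at least a fixed multiple of $\hat d(1,z)$. For each of them take the walls defined by $z$ and $s=L,3L,5L,\dots$, as long as $s+2L\leq d_Y(1,z)$. There are at least $d_Y(1,z)/(5L)$ of these. They form a chain by (M1), and $z\in U^+$ for each of them.

It remains to concatenate the chains. By (M2), any two members of the family can be named $Y,W$ so that $d_Y(z,\partial W)\leq E$ and $d_W(1,\partial Y)\leq E$. We then write $Y<W$. This is the usual time order, and we list the family in increasing order.

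Let $Y<W$, let $U$ and $V$ be among the chosen walls on $Y$ and $W$ respectively, and let $y\in\NN_1(V^-)$. Then $d_W(1,y)>L-E$, so $d_W(y,\partial Y)>E$. By (M2) we get $d_Y(y,\partial W)\leq E$, and so $d_Y(y,z)\leq2E$. The function defining $U$ therefore satisfies $f(y_Y)\geq d_Y(1,z)-2E\geq s+L$. Hence $U\prec V$.
\end{proof}

The next lemma is a version of an observation of Bowditch on four-point configurations \cite[Section 11]{Bow13}.

\begin{lemma}\label{lem:mcg_cross}
Crossing walls have disjoint supports.
\end{lemma}

\begin{proof}
Let $U$ be given by $Y,f,s$, and $V$ by $W,f',s'$. Pick $u\in U^+\setminus V^-$, $v\in V^+\setminus U^-$ and $w\in U^+\cap V^+$. Then $\{1,v\}$ is at distance at least $L$ from $\{u,w\}$ in $\CC(Y)$. Likewise $\{1,u\}$ is at distance at least $L$ from $\{v,w\}$ in $\CC(W)$.

Suppose that $Y=W$, and say $s\leq s'$. Two applications of (M1) give $(v_Y|w_Y)_{1_Y}\geq s'+L-E$ and then $f(v_Y)\geq s+L-2E>s$. This contradicts $v\notin U^-$.

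Suppose that $Y\subsetneq W$, the opposite inclusion being symmetric. The function $f'$ is non-decreasing along geodesics issuing from $1_W$, so $f'\leq s'$ on $[1_W,u_W]$. Any $a\in[v_W,w_W]$ has $(a|v_W)_{1_W}\geq(v_W|w_W)_{1_W}\geq s'+L-E$, so $f'(a)\geq s'+L-2E$. By (M3), both geodesics pass within $E$ of $\partial Y$. This gives $L\leq4E$, which is false.

Suppose that $Y$ and $W$ overlap. By (M2), each of $1,u,v,w$ is $E$-close to $\partial W$ in $\CC(Y)$ or $E$-close to $\partial Y$ in $\CC(W)$. The points of the first kind are contained in $\{1,v\}$ or in $\{u,w\}$. Those of the second kind are contained in $\{1,u\}$ or in $\{v,w\}$. This accounts for at most three of the four points, a contradiction.
\end{proof}

In the case of $S_{2,1}$ we use the map filling in the puncture, an idea taken from \cite{BM,Sul}.

\begin{proposition}\label{prop:mcg}
If $\xi(S)\leq3$ or $S=S_{2,1}$, then $g$ is narrow.
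\end{proposition}

\begin{proof}
We check Lemma \ref{lem:escaping}(2). Fix $\eta$, let $n$ be large, and suppose that an $\eta$-escaping path has $|\pi(p_n)-\pi(p_m)|>\sqrt{\log n}$. Set $l=\lfloor\frac12\sqrt{\log n}\rfloor$. After translating by a power of $g$, we can write $\{p_m,p_n\}=\{x,y\}$ with $\pi(x)=-D$ and $\pi(y)\geq l$.

By Lemma \ref{lem:mcg_depth} we can apply Lemma \ref{lem:cover}, with $c$ independent of $n$ and of the path. Let $Y_a$ be the support of $U_a$. By Lemma \ref{lem:mcg_cross}, adjacent indices have disjoint supports.

If some $Y_a$ equals $S$, then $N=1$ by connectedness. In that case $x,y\in U_1^+$, so $(x|y)_1\geq2L-E$ in $X$, whereas (P2) gives $(x|y)_1\leq D$. So every $Y_a$ is proper, and we choose a curve $\alpha_a$ in $\partial Y_a$. For adjacent indices these curves are equal or disjoint.

Let $x\in U_a^+$ and $y\in U_b^+$. We have $1\notin U_a^-$, and $g^l\notin U_b^-$ because $|g^l|<cm/4-1$. Hence $d_{Y_a}(1,x)\geq L$ and $d_{Y_b}(g^l,y)\geq L$. By (M3), (P3) and (P1), there is an integer $C'$, independent of $n$ and of the path, such that
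\begin{equation}\label{eq:ends}
\pi(\alpha_a)\leq C',\qquad\pi(\alpha_b)\geq l-C'.
\end{equation}
In particular $\alpha_a\neq\alpha_b$ and $N\geq2$.

Suppose that $\xi(S)\leq3$. Given two disjoint domains, their boundary curves together with one interior curve from each form a multicurve, which has at most three components. So both boundaries consist of the same single curve. By connectedness $\alpha_a=\alpha_b$, a contradiction.

Suppose that $S=S_{2,1}$, so that $\chi(S)=-3$. A domain other than a one-holed torus has $\chi\leq-2$. It is therefore disjoint from at most one domain, which is a one-holed torus. Two disjoint one-holed tori are separated by a once-punctured annulus, so their boundaries become isotopic in $S_{2,0}$. By connectedness, the boundaries of all the one-holed tori among $Y_1,\dots,Y_N$ have the same image in $\CC(S_{2,0})$, and every other $Y_i$ is disjoint from one of these tori. Hence the image of $\{\alpha_1,\dots,\alpha_N\}$ in $\CC(S_{2,0})$ has diameter at most $2$.

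Let $j=C'+D$. By \eqref{eq:ends} and (P2), a geodesic $[\alpha_a,\alpha_b]$ passes within $D$ of $g^j$ and of $g^{l-j}$. The curves $\alpha_i$ contain an edge path of length at most $N$ from $\alpha_a$ to $\alpha_b$. By \cite[Proposition III.H.1.6]{BH}, the geodesic lies within $O(\log N)=O(\log\log n)$ of this path. So the images of $g^jx_0$ and $g^{l-j}x_0$ in $\CC(S_{2,0})$ are $O(\log\log n)$ apart. As $g$ acts loxodromically on $\CC(S_{2,0})$, we get $l=O(\log\log n)$, which is false for large $n$.
\end{proof}

\section{Probabilistic arguments}\label{sec:probabilistic}

Fix a non-elementary action of $G$ on $X$, a narrow element $g$, and a tame Markov chain. The guiding idea comes from \cite[Section 5]{GS}: the chain should create a new long projection to a translate of the axis before it can undo the last one. We keep track of these projections by nested half-spaces, and compare their number with a biased walk on $\mathbb Z$. This is in the spirit of Gou\"ezel's pivotal times \cite{Gou}, and it makes the WPD property unnecessary.

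\subsection{Nested half-spaces}
Let $X_i=\{z\in X:\pi(z)\geq i\}$, so that $X_i=g^iX_0$. The next lemma finds, near any point deep in a half-space, a smaller half-space.

\begin{lemma}\label{lem:extension}
There are $a_1,a_2\in G$ and an integer $D'\geq 2D$ such that $a_1X_0\cap a_2X_0=\emptyset$ and, for every $y\in G$, at least one of $ya_1X_0$ and $ya_2X_0$ is contained in $X_{\pi(y)-D'}$.
\end{lemma}

\begin{proof}
By (P2), the sets $X_M$ converge to the attracting fixed point $g^+\in\partial X$ as $M\to\infty$. Choose $b$ with $bg^+\neq g^+$, and put $a_1=g^M$ and $a_2=bg^M$ for a large $M$. Then $a_1X_0$ and $a_2X_0$ are disjoint, and there is $D_0$ with $(z_1|z_2)_{x_0}\leq D_0$ for all $z_j\in a_jX_0$.

Suppose that for both $j$ there is $z_j\in ya_jX_0$ with $\pi(z_j)<\pi(y)-D'$. Let $i=\pi(y)-D'+D$. By (P2), both geodesics $[y,z_j]$ pass within $D$ of $g^i$. Using (P1),
$$D_0\geq(z_1|z_2)_y\geq d_X(y,g^i)-2D\geq\frac{D'-2D}{D}-2D.$$
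This fails if $D'$ is large enough.
\end{proof}

For an integer $t\geq D$ and $x,y\in G$, let $\Phi_t(x,y)$ be the largest $r$ for which there are $h_1,\dots,h_r\in G$ with
\begin{equation}\label{eq:nested}
x\notin h_1X_0,\qquad h_{s+1}X_0\subseteq h_sX_{2t}\quad(1\leq s<r),\qquad y\in h_rX_{2t}.
\end{equation}
If there is no such $r\geq1$, we set $\Phi_t(x,y)=0$. By (P1), the $1$-neighbourhood of $X_{2t}$ lies in $X_0$. Hence $\Phi_t(x,y)\leq d_X(x,y)$, and Theorem \ref{thm:progress} follows from the next proposition.

\begin{proposition}\label{prop:progress}
For arbitrarily large $t$ there is $c>0$ such that $\PP[\Phi_t(o,w^o_n)<cn]\leq e^{-cn}/c$ for all $o$ and $n$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:progress}}
Narrowness enters only through the following lemma. It says that the chain needs superexponential time to back out of a half-space.

\begin{lemma}\label{lem:slow}
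For every $C\geq1$ there are arbitrarily large $t$ such that, for all $h,y\in G$ with $y\in hX_{2t}$,
$$\PP\big[\exists k\leq e^{Ct}:w^y_k\notin hX_t\big]\leq1/8.$$
\end{lemma}

\begin{proof}
Choose $\epsilon<1/(2C)$ so small that
$$\epsilon A\,|B(1,K)|\sum_{k\geq0}e^{\epsilon k}\rho^{\lfloor k/K\rfloor}\leq1/8 .$$
Take a large $n$ as in Definition \ref{defn:narrow} and set $t=\lceil\epsilon\log n\rceil$. Then $Ke^{Ct}\leq n$.

Let $(F_k)$ be the obstacle for $x=h^{-1}y$. Interpolate the translated sample path to a path $p$ with $p_{Kj}=h^{-1}w^y_j$. If $p_k\in F_k$, then $w^y_{\lfloor k/K\rfloor}\in h\NN_K(F_k)$. By Definition \ref{defn:tame}(2) and the choice of $\epsilon$, the path $p$ avoids the obstacle with probability at least $7/8$. When it does, $\pi(h^{-1}w^y_j)\geq2t-\epsilon\log n\geq t$ for all $j\leq e^{Ct}$.
\end{proof}

Let $K'$ bound $|\pi(x)-\pi(y)|$ over all $x,y\in G$ with $d_G(x,y)\leq K$.

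\begin{proof}[Proof of Proposition \ref{prop:progress}]
Put $u_j=a_jg^{4t}$ for $j=1,2$. By \eqref{eq:reach} there is an integer $C_1$, independent of $t\geq 1$, such that the chain started at any $z$ visits $zu_j$ within $C_1t$ steps with probability at least $e^{-C_1t}$. Set $T=\lfloor e^{2C_1t}\rfloor$. Take $t\geq K'+D'$ satisfying Lemma \ref{lem:slow} for $C=2C_1$, and so large that
\begin{equation}\label{eq:timeout}
(1-e^{-C_1t})^{\lfloor T/(C_1t)\rfloor}\leq1/8 .
\end{equation}
Fix $o$ and write $\Phi=\Phi_t(o,\cdot)$.

\begin{claim}
For each $y\in G$ there is a stopping time $1\leq\tau\leq T$ for $(w^y_k)$ such that $\Phi(w^y_k)\geq\Phi(y)-1$ for all $k\leq\tau$, and $\PP[\Phi(w^y_\tau)\geq\Phi(y)+1]\geq3/4$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $r=\Phi(y)$, and fix $h_1,\dots,h_r$ as in \eqref{eq:nested}. Let $\tau_1$ be the first time the chain is outside $h_rX_t$, with $\tau_1=\infty$ if $r=0$. Let $\tau_2$ be the first time at which $\Phi\geq r+1$. Set $\tau=\min\{\tau_1,\tau_2,T\}$.

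Let $z=w^y_k$ with $k\leq\tau_1$. We show that $\Phi(z)\geq r-1$, and that $\Phi(zu_j)\geq r+1$ for some $j$. If $r\geq1$, then $z\in h_rX_{t-K'}\subseteq h_rX_{D'}$, which gives $\Phi(z)\geq r-1$. Lemma \ref{lem:extension}, applied to $h_r^{-1}z$, provides $j$ with $za_jX_0\subseteq h_rX_0$. The sequence
$$h_1,\ \dots,\ h_{r-1},\ za_j,\ za_jg^{2t}$$
then satisfies \eqref{eq:nested} for the pair $o,zu_j$. If $r=0$, choose $j$ with $o\notin za_jX_0$ and use only the last two terms.

Divide time into blocks of $C_1t$ steps. If neither $\tau_1$ nor $\tau_2$ has occurred by the start of a block, then $\tau_2$ occurs during that block with conditional probability at least $e^{-C_1t}$. So \eqref{eq:timeout} gives $\PP[\min\{\tau_1,\tau_2\}>T]\leq1/8$. Also $\PP[\tau_1\leq T]\leq1/8$ by Lemma \ref{lem:slow}. Outside these two events, $\tau=\tau_2$.
\end{proof}

Apply the claim repeatedly to the chain started at $o$. We obtain stopping times $0=\sigma_0<\sigma_1<\cdots$ with gaps at most $T$. Write $\Phi^{(j)}=\Phi(w^o_{\sigma_j})$. By the strong Markov property,
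$$\EE\Big[3^{-(\Phi^{(j+1)}-\Phi^{(j)})/2}\ \Big|\ w^o_0,\dots,w^o_{\sigma_j}\Big]\leq\frac34\cdot3^{-1/2}+\frac14\cdot3^{1/2}=\frac{\sqrt3}2 .$$
Markov's inequality gives $\PP[\Phi^{(j)}\leq j/10]\leq(3^{1/20}\sqrt3/2)^j\leq0.92^j$.

If $\sigma_j\leq n<\sigma_{j+1}$, then $j\geq\lfloor n/T\rfloor$ and $\Phi(w^o_n)\geq\Phi^{(j)}-1$. Therefore
$$\PP\Big[\Phi(w^o_n)\leq\tfrac1{10}\lfloor n/T\rfloor-1\Big]\leq\sum_{j\geq\lfloor n/T\rfloor}0.92^j .$$
As $T$ does not depend on $o$, this proves the proposition, and with it Theorem \ref{thm:progress}.
\end{proof}

\section{Applications of linear progress}\label{sec:applications}

We keep the setting of Section \ref{sec:probabilistic}, and we now assume that $g$ is also WPD. As in \cite[Section 7]{GS}, we reach the central limit theorem through a deviation inequality. We prove this inequality directly, because the geometric input from \cite[Section 10]{MS} used there requires an acylindrical action.

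\subsection{Deviations from quasi-geodesics}
The following is a form of the geometric separation property of \cite{Sis}. It says that a quick passage from outside $hX_0$ into $hX_{2t}$ can only happen near $h$.

\begin{lemma}\label{lem:bottleneck}
For all large $t$ and every $r$ there is an integer $R$ with the following property. If $x,y,h\in G$ satisfy $d_G(x,y)\leq r$, $x\notin hX_0$ and $y\in hX_{2t}$, then $d_G(x,h)\leq R$.
\end{lemma}

\begin{proof}
We may assume $h=1$, and it suffices to show that there are finitely many possible $x$. Let $N$ be given by the WPD property for $\kappa=2D+2$, and let $2t\geq2D+N$. For each $u\in B(1,r)$ fix a geodesic $[x_0,ux_0]$, and let $P$ be a finite $1$-dense subset of the union of these geodesics.

Apply (P2) to the geodesic $x[x_0,x^{-1}yx_0]$. We see that $x^{-1}$ moves $g^Dx_0$ and $g^{D+N}x_0$ to within $D+1$ of a pair of points of $P$. If $x$ and $x'$ give the same pair, then $x'x^{-1}$ moves both $g^Dx_0$ and $g^{D+N}x_0$ by at most $\kappa$. So each pair arises from finitely many $x$.
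\end{proof}

\begin{theorem}\label{thm:deviation}
For every $\lambda\geq1$ there is $C$ such that, for all $o\in G$, $0\leq k\leq n$ and $l>0$,
$$\PP\Big[\sup_\alpha d_G(w^o_k,\alpha)\geq l\Big]\leq Ce^{-l/C},$$
where $\alpha$ ranges over the $(\lambda,\lambda)$-quasi-geodesics in $G$ from $o$ to $w^o_n$.
\end{theorem}

\begin{proof}
Write $w_i=w^o_i$. Moving $\alpha$ a bounded distance and increasing $\lambda$, we may assume that it is a path whose subpaths with endpoints $x,y$ have length at most $\lambda d_G(x,y)+\lambda$. Fix $t\geq K'$ and $c$ as in Proposition \ref{prop:progress}, with $t$ large enough for Lemma \ref{lem:bottleneck}. Set
$$r_0=K\Big(\frac1c+1\Big)+\frac{\lambda K+1}c+1 ,$$
and let $R$ be given by Lemma \ref{lem:bottleneck} for $r=2r_0$. Fix $l_0\geq4R(1+\lambda)+\lambda$ with $cl_0/2>4R+1$.

For $l\geq l_0$, let $\mathcal E_l$ be the event that $\Phi_t(w_i,w_j)\geq c(j-i)$ for all $0\leq i\leq k\leq j\leq n$ with $j-i\geq l$. By the Markov property it fails with probability at most $\sum_{u\geq l}(u+1)e^{-cu}/c$. So it suffices to show that $\mathcal E_l$ implies $d_G(w_k,\alpha)\leq Kl+2R$ for every $\alpha$.

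Call a time $i$ \emph{close} if $d_G(w_i,\alpha)\leq2R$. The times $0$ and $n$ are close. Let $i$ be the last close time with $i\leq k$, and $j$ the first with $j\geq k$. If $u=j-i$ is less than $l$ we are done, so suppose $u\geq l$. We will find a close time strictly between $i$ and $j$, which is a contradiction.

Join $w_i$ to $w_j$ by a path $\beta$ that goes to $\alpha$ in at most $2R$ steps, follows $\alpha$, and leaves it in at most $2R$ steps. Its length is at most $4R+\lambda(Ku+4R)+\lambda\leq(\lambda K+1)u$. Let $h_1,\dots,h_M$, with $M\geq cu$, satisfy \eqref{eq:nested} for the pair $w_i,w_j$.

Consider any sequence $q_0,\dots,q_b$ from $w_i$ to $w_j$ with steps of size at most $K$. Let $e_s+1$ be its first index in $h_sX_0$, and $e'_s$ its first index in $h_sX_{2t}$. Then $e_s+2\leq e'_s$ because $2t>K'$, and $e'_s\leq e_{s+1}+1$ by nesting. So the $e_s$ are distinct and lie in $[0,b)$, and $\sum_s(e'_s-e_s)\leq b+M$. Call $d_G(q_{e_s},q_{e'_s})$ the \emph{cost} of $s$.

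We apply this to $w_i,\dots,w_j$ and to $\beta$. The costs for the two sequences add up to at most
$$K(u+M)+(\lambda K+1)u+M\leq r_0M.$$
So for at least $M/2>4R+1$ values of $s$, both costs are at most $2r_0$. For each such $s$, Lemma \ref{lem:bottleneck} puts the points $q_{e_s}$ of both sequences within $R$ of $h_s$. At most $4R$ values of $s$ give a point of $\beta$ that is not on $\alpha$, and at most one gives the time $i$ on the sample path. Any remaining value gives a close time strictly between $i$ and $j$.
\end{proof}

\subsection{Central limit theorem}
We use \cite[Theorem 4.2]{MS} in the following form. If a finitely supported random walk on $H$ satisfies $\sup_{k\leq n}\EE\big[(1|Z_n)_{Z_k}^2\big]<\infty$, then $(d_H(1,Z_n)-\ell n)/\sqrt n$ converges in distribution to a centred Gaussian of some variance $\sigma^2\geq0$, where $\ell$ is the drift.

\begin{proof}[Proof of Theorem \ref{thm:clt}]
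The group $G$ contains a non-abelian free group, so $G$ and $H$ are non-amenable. In particular $\ell>0$. By \cite[Theorem 2]{Why} there is a bijective quasi-isometry $f:H\to G$, and by \cite[Lemma 2.8]{GS} the image of the random walk under $f$ is a tame Markov chain.

The map $f$ sends geodesics to uniform quasi-geodesics. So Theorem \ref{thm:deviation} shows that the distance from $Z_k$ to a geodesic $[1,Z_n]$ has an exponential tail, uniformly in $k\leq n$. This distance bounds $(1|Z_n)_{Z_k}$, so the result of \cite{MS} applies.

It remains to show that $\sigma>0$. Let $\mu$ be the driving measure. Choose $q\geq1$ with $\mu^{*q}(1)>0$, and write $\mu^{*q}=(1-a)\delta_1+a\nu$ with $0<a<1$ and $\nu$ a probability measure. Then $Z_{qn}$ is distributed as the $\nu$-walk run for an independent binomial$(n,a)$ number of steps. Let $n'=n+\lfloor\sqrt n\rfloor$. By the de Moivre--Laplace theorem, the total variation distance between the binomial laws for $n$ and $n'$ stays bounded away from $1$. The same is then true for the laws of $Z_{qn}$ and $Z_{qn'}$.

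If $\sigma$ were $0$, the ball of radius $\ell q(n+\sqrt n/2)$ about $1$ would contain $Z_{qn}$ with probability tending to $1$, and $Z_{qn'}$ with probability tending to $0$. This is a contradiction.
\end{proof}

\section{Failure of linear progress}\label{sec:failure}

\subsection{Proof of Theorem \ref{thm:failure}}
Chains of commuting subgroups are a familiar obstruction to relative hyperbolicity, see \cite{BDM}. We use them to steer a Markov chain back to $Q_0$. The chain slowly erases the last factor of a word for its position. Meanwhile it runs a fast random walk in a subgroup commuting with that factor. The random walk makes the chain tame, and the letters it writes can be moved to an earlier, cheaper place in the word.

By Kesten's theorem \cite{Kes}, a lazy simple random walk on $Q_i$ has operator norm less than $1$ on $\ell^2(Q_i)$, and hence on $\ell^2(G)$. Let $\mu_i$ be a convolution power of its driving measure with norm at most $1/(4r+4)$. The support $\Sigma_i$ of $\mu_i$ is a finite symmetric generating set of $Q_i$ containing $1$. Put $\Sigma=\bigcup\Sigma_i$, let $d_G$ be the associated word metric, and set
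$$\Lambda=16|\Sigma|,\qquad\alpha=4/\Lambda,\qquad\beta=\Lambda^{-r-1}.$$

An \emph{expression} for $x\in G$ is a factorisation $x=u_0u_1\cdots u_q$ with $u_j\in Q_{i_j}$, where $i_0=0,i_1,\dots,i_q$ is a walk in the commutation graph. Trivial factors are allowed, so every $x$ has an expression. Let $\Psi(x)$ be the least value of the non-negative integer
$$\sum_{j=1}^q\Lambda^j\,|u_j|_{\Sigma_{i_j}}$$
over all expressions for $x$. As $u_0$ does not contribute, $\Psi(x)$ depends only on the coset $Q_0x$.

For $x\notin Q_0$, fix a minimising expression with $u_q\neq1$, noting that $q\geq1$. Let $i(x)=i_{q-1}$, and choose $s(x)\in\Sigma_{i_q}$ such that $u_qs(x)$ is shorter than $u_q$. We make these choices depend only on $Q_0x$. Then:
\begin{itemize}
\item[(a)] $\Psi(xs)\leq\Psi(x)+\Lambda^{q-1}$ for $s\in\Sigma_{i(x)}$, since $s$ commutes with $u_q$ and can be absorbed into $u_{q-1}$;
\item[(b)] $\Psi(xs(x))\leq\Psi(x)-\Lambda^q$;
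\item[(c)] $\Psi(xs)\leq\Psi(x)+\Lambda^{q+r}$ for $s\in\Sigma$, since the walk can be extended to any index in at most $r$ steps.
\end{itemize}
For $x\in Q_0$ we set $i(x)=0$ and $s(x)=1$.

The Markov chain moves from $x$ to $xs$, where
$$s\ \text{ is }\ \begin{cases}\text{sampled from }\mu_{i(x)}&\text{with probability }1-\alpha-\beta,\\ \text{equal to }s(x)&\text{with probability }\alpha,\\ \text{uniform in }\Sigma&\text{with probability }\beta.\end{cases}$$

\begin{lemma}
This Markov chain is tame.
\end{lemma}

\begin{proof}
The jumps lie in $\Sigma$, and each element of $\Sigma$ has probability at least $\beta/|\Sigma|$ from every point. This gives items (1) and (3) of Definition \ref{defn:tame}. The transition matrix satisfies
$$0\leq P(x,y)\leq\sum_{i=0}^r\mu_i(x^{-1}y)+2\alpha\,\mathbf 1_\Sigma(x^{-1}y).$$
So its norm on $\ell^2(G)$ is at most $\frac14+2\alpha|\Sigma|=\frac34$, and $\PP[w^x_n=y]\leq(3/4)^n$ for all $x,y,n$.
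\end{proof}

\begin{lemma}\label{lem:tight}
We have $\sup_n\PP[d_G(w^1_n,Q_0)>R]\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
For $x\notin Q_0$, properties (a)--(c) give
$$\EE[\Psi(w^x_1)]-\Psi(x)\leq\Lambda^{q-1}-\alpha\Lambda^q+\beta\Lambda^{q+r}=-2\Lambda^{q-1}\leq-2 .$$
We now argue as in Foster's criterion. Let $\tau$ be the first time $k\geq1$ with $w^1_k\in Q_0$. The process $\Psi(w^1_k)+2(k-1)$, for $k\geq1$ and stopped at $\tau$, is a non-negative supermartingale. Since $\Psi(w^1_1)\leq\Lambda^r$, we get $\EE[\tau]\leq1+\Lambda^r/2$.

The transition probabilities are invariant under left multiplication by $Q_0$, so the return time has the same law from every point of $Q_0$. If $d_G(w^1_n,Q_0)>R$, then the last visit to $Q_0$ before time $n$ took place at a time $n-k$ with $k>R$. The Markov property at that time, for each fixed $k$, gives
$$\PP[d_G(w^1_n,Q_0)>R]\leq\sum_{k>R}\PP[\tau>k].$$
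The right-hand side is the tail of a convergent series, and does not depend on $n$.
\end{proof}

Now let $G$ act acylindrically on a hyperbolic space $X$. A subgroup with unbounded orbits contains a loxodromic, and loxodromics have virtually cyclic centralisers \cite[Theorem 1.1 and Section 6]{Osi}. Since $Q_0$ commutes with a non-amenable subgroup, $Q_0x_0$ is bounded. The orbit map is Lipschitz, so Lemma \ref{lem:tight} proves Theorem \ref{thm:failure}. \qed

\medskip
For example, $\Aut(F_n)$ is generated by the copies of $\Aut(F_2)$ associated with pairs of basis elements. Disjoint pairs give commuting subgroups, and the disjointness graph of pairs is connected for $n\geq5$. The images of these subgroups in $\Out(F_n)$ surject onto $GL_2(\mathbb Z)$, so they are non-amenable as well.

\subsection{Proof of Theorem \ref{thm:classification}}
The positive cases follow from Propositions \ref{prop:gp} and \ref{prop:mcg} together with Theorem \ref{thm:progress}. All the actions involved are acylindrical. So in each remaining case it suffices to exhibit subgroups as in Theorem \ref{thm:failure}.

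\smallskip
\emph{Graph products.} Let $\Delta$ be a component of $\square(\Gamma)$ witnessing that $\Gamma$ is CFS. Each $\{u,v\}\in\Delta$ gives a subgroup $G_u*G_v$, which is non-amenable because the factors have at least three elements. These subgroups generate $G$, and adjacent non-edges give commuting subgroups.

\smallskip
For surfaces, we use that the mapping classes supported in a domain form a finitely generated non-amenable subgroup, and that disjoint domains give commuting subgroups. We therefore need finitely many domains, with connected disjointness graph, which support a generating set of $\MCG(S)$.

\smallskip
\emph{Genus $0$, with $\mathsf p\geq7$.} Place the punctures along the equator and index them cyclically. Let $Y_i$ be a thin disc around the equatorial arc through the punctures $i,i+1,i+2$. These domains support the standard half-twists, which generate $\MCG(S)$. Both $Y_i$ and $Y_{i+1}$ are disjoint from $Y_{i+4}$, so the disjointness graph is connected.

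\smallskip
\emph{Positive genus.} Here either $\mathsf g=1$ and $\mathsf p\geq4$, or $\mathsf g\geq2$ and $\xi(S)\geq5$. The pure mapping class group is generated by twists about a finite set of curves, any two meeting at most once, whose intersection graph is a tree \cite[Section 4.4]{FM}, \cite{LP}. In genus $1$ this tree is a star with leaves $\gamma_1,\dots,\gamma_{\mathsf p}$, where consecutive $\gamma_i$ cobound a once-punctured annulus.

Each edge of the tree determines a one-holed torus, and these tori support all the generating twists. Two edges sharing a vertex determine a chain of three curves. Its regular neighbourhood $Z$ is a two-holed torus containing both one-holed tori. We look for a domain in $S\setminus Z$.
\begin{itemize}
\item If $\mathsf g\geq2$ and $S\setminus Z$ is connected, then it has complexity $\xi(S)-4\geq1$.
\item If $\mathsf g\geq2$ and $S\setminus Z$ is disconnected, then one of its components has positive genus.
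\item If $\mathsf g=1$, we only use pairs of edges ending at consecutive leaves. One component of $S\setminus Z$ is then a disc with $\mathsf p-1\geq3$ punctures.
\end{itemize}
Adding these domains to the tori gives a family with connected disjointness graph. Finally, we add the complement of one of the tori. Mapping classes supported there realise every permutation of the punctures, so the enlarged family supports a generating set of $\MCG(S)$. \qed

\end{document}
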